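\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{prop}[twr]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Spaces without small-norm projections]{A short construction of normed spaces without small-norm projections of bounded corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobos recently showed that, for a fixed $k\geq 1$, each dimension $n\geq k+2$ carries a real normed space in which all projections of corank between $1$ and $k$ have norm at least $c_k$, where $c_k>1$ does not depend on $n$. We give a one-page proof with explicit spaces. It rests on a single calculus lemma, and needs neither the mean ergodic theorem nor the previously known existence of spaces without non-trivial norm-one projections. A variant of the lemma gives explicit values of $c_k$.
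\end{abstract}

\maketitle

\section{Introduction}

All normed spaces in this note are real and finite-dimensional. A \emph{projection} of $X$ onto a subspace $Y$ is a linear map $P:X\to Y$ that fixes each vector of $Y$. If some such map has norm one, then $Y$ is \emph{$1$-complemented}. We refer to \cite{survey} for the theory of these subspaces.

Lines are always $1$-complemented, but Bohnenblust \cite{bohnenblust} found spaces in which no proper subspace of dimension at least two has this property. Bosznay and Garay \cite{bosznaygaray} showed that this behaviour is generic in each dimension $n\geq 3$, and asked how large the norms of all non-trivial projections can be made. Explicit bounds for hyperplanes were found by Kobos \cite{koboslp} for $n\geq4$ and by Epperlein \cite{epperlein} for $n=3$. The former tend to $1$ as $n$ grows. A bound that does not depend on the dimension had been obtained by Gleit and Lazar \cite{gleitlazar}, for hyperplanes in spaces of square matrices with the operator norm or the trace-class norm.

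We use the terminology of \cite{kobos}, which originates in \cite{epperleinwirth}. A space $X$ is \emph{$c$-shady in codimension $k$} if $\|P\|\geq c$ whenever $P$ is a projection of $X$ with $1\leq\dim\ker P\leq k$. Our aim is a simpler proof of the main result of \cite{kobos}.

\begin{twr}[Kobos]
\label{thmproj}
Let $k\geq 1$ be an integer. There is $c_k>1$ such that real normed spaces which are $c_k$-shady in codimension $k$ exist in all dimensions $n\geq k+2$.
\end{twr}

The proof in \cite{kobos} takes the existence of shady spaces in each fixed dimension as known. By compactness and the mean ergodic theorem, it extends their lower bounds from projections to operators with many fixed vectors. It then shows that each vector of an $\ell_\infty$-sum lies in a $1$-complemented isometric copy of a summand, and compresses the given projection to such a copy.

We keep from \cite{kobos} the $\ell_\infty$-sum, the choice of a summand on which a vector of $\ker P$ attains its norm, and a dimension count. The simplification comes from asking more of the summands. In ours, given any plane $E$ and any direction $z$, some vector of $E$ can be shortened by moving it parallel to $z$. In other words, no plane is Birkhoff orthogonal to a non-zero vector. With such summands, the bound for $\|P\|$ follows by evaluating $P$ at one vector, so no auxiliary operators or complemented copies appear.

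This stronger property is also quick to prove from scratch. Like Bohnenblust, we define the norm by functionals in general position and differentiate in the direction of a kernel vector. We give each functional its own exponent, however, so that the least regular term of the derivative cannot be cancelled by the others. Norms with variable exponents go back to Nakano; see \cite{jkl} for norm-one projections in the wider class of Musielak--Orlicz spaces. The behaviour of the duality map near coordinate hyperplanes was used to study $1$-complemented subspaces by Lemmens and van Gaans \cite{lemmens}.

Section~\ref{sectionmainthm} contains the whole proof of Theorem~\ref{thmproj} and uses none of the results quoted above. Section~\ref{sectionconcluding} is a supplement on explicit constants.

\section{Proof of Theorem \ref{thmproj}}
\label{sectionmainthm}

For $d\geq 3$ let $V_d$ be the $d$-dimensional space of real polynomials of degree less than $d$, and put
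$$F(x)=\sum_{i=1}^{2d-1}\frac{|x(i)|^{1+1/i}}{1+1/i}\qquad (x\in V_d).$$
The function $F$ is even, convex and differentiable. For $x\neq0$, the value $F(tx)$ increases strictly from $0$ to $\infty$ as $t$ runs over $[0,\infty)$. Hence $\{F\leq 1\}$ is the unit ball of a norm on $V_d$, whose unit sphere is $\{F=1\}$. We need just one property of this norm.

\begin{lem}
\label{lemplane}
There is $\gamma=\gamma_d>1$ such that for every two-dimensional subspace $E\subseteq V_d$ and every unit vector $z\in V_d$, some $y\in E$ satisfies
\begin{equation}
\label{shorten}
\|y\|>\gamma\max\{\|y+z\|,\|z\|\}.
\end{equation}
\end{lem}

\begin{proof}
First fix $E$ and $z$. The derivative of $F$ at $x$ in the direction $z$ is
$$G(x)=\sum_{i=1}^{2d-1}z(i)\,\sgn(x(i))\,|x(i)|^{1/i}.$$
We claim that $G(u)\neq0$ for some unit vector $u\in E$.

Let $j\in\{1,\ldots,2d-1\}$ be the largest index such that $z(j)b(j)\neq0$ for some $b\in E$. It exists, because for $b\neq0$ the polynomial $zb$ has at most $2d-2$ roots. Take $b\in E$ with $b(j)=1$. As $\dim E=2$, there is also a unit vector $a\in E$ with $a(j)=0$. For $s\to0^+$ the unit vectors $u_s=(a+sb)/\|a+sb\|$ satisfy
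$$u_s=a+O(s),\qquad u_s(j)=(1+o(1))\,s.$$
Consider $G(u_s)-G(a)$ term by term. The terms with $i>j$ vanish by the choice of $j$. Those with $i<j$ are $O(s^{1/i})=o(s^{1/j})$, since $t\mapsto\sgn(t)|t|^{1/i}$ is H\"older continuous with exponent $1/i$. Therefore
$$G(u_s)-G(a)=(z(j)+o(1))\,s^{1/j},$$
which is non-zero for small $s>0$. This proves the claim.

By the claim, $F(u+tz)<F(u)=1$ for some $t$ with $0<|t|<1$. Thus $\|u+tz\|<1$, and $y=u/t$ satisfies $\|y\|>\max\{\|y+z\|,\|z\|\}$. So \eqref{shorten} holds with some $\gamma>1$ depending on $E$ and $z$.

To make $\gamma$ uniform, fix an inner product on $V_d$ and consider the compact set of triples $(v,w,z)$ with $v,w$ orthonormal and $\|z\|=1$. For each $\gamma>1$, the triples for which \eqref{shorten} holds with some $y=\alpha v+\beta w$ form an open subset, as one sees by keeping $\alpha$ and $\beta$ fixed. We have shown that these subsets form a cover. Let $\gamma_d$ be the least $\gamma$ in a finite subcover.
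\end{proof}

The theorem now follows directly.

\begin{proof}[Proof of Theorem \ref{thmproj}]
Put $c_k=\min\{\gamma_d:\ k+2\leq d\leq 2k+3\}>1$. Given $n\geq k+2$, divide $n$ by $k+2$ and add the remainder to one part. This gives $n=d_1+\ldots+d_m$ with $k+2\leq d_i\leq 2k+3$. Let
$$X=V_{d_1}\oplus\ldots\oplus V_{d_m},\qquad \|(x_1,\ldots,x_m)\|=\max_i\|x_i\|.$$
Let $P:X\to Y$ be a projection with $1\leq\dim\ker P\leq k$. Choose a unit vector $z=(z_1,\ldots,z_m)\in\ker P$ and an index $i$ with $\|z_i\|=1$. The intersection of $Y$ with the $i$-th summand has dimension at least $d_i-k\geq2$. By Lemma~\ref{lemplane}, it contains a vector $y$ with
$$\|y\|>c_k\max\{\|y+z_i\|,1\}\geq c_k\|y+z\|.$$
The last inequality holds because the remaining components of $y+z$ are those of $z$. Since $P(y+z)=y$, we conclude that $\|P\|>c_k$.
\end{proof}

\section{Concluding remarks}
\label{sectionconcluding}

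The problem of finding explicit values of $c_k$ was left open in \cite{kobos}. In the proof above, the passage from the summands to $X$ loses nothing, so it is enough to obtain \eqref{shorten} with an explicit constant for some norm in each dimension. One can do so by replacing the distinct exponents with distinct scales.

\begin{prop}
\label{propexplicit}
For every $d\geq3$ there is a norm on $\mathbb R^d$ for which the conclusion of Lemma~\ref{lemplane} holds with $\gamma_d=1+(1000d)^{-3d^2}$. Consequently, Theorem~\ref{thmproj} holds with
$$c_k=1+\bigl(1000(2k+3)\bigr)^{-3(2k+3)^2}.$$
\end{prop}

\begin{proof}
Write $|\cdot|$ for the Euclidean norm, and let $\varepsilon=1/(1000d)$ and $M=d(d+1)/2$. Let $f_0=0$, and let $f_1,\ldots,f_M$ be the functionals $(x_p+x_q)/2$ with $1\leq p\leq q\leq d$. Define
$$N_i(x)=\sqrt{f_i(x)^2+\varepsilon^{4i}|x|^2},\qquad \|x\|=\sum_{i=0}^M\varepsilon^iN_i(x).$$
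Each $N_i$ is an inner product norm with $\varepsilon^{2i}|x|\leq N_i(x)\leq\sqrt2\,|x|$. Moreover, $|x|\leq\|x\|\leq2|x|$.

Fix a plane $E$, a vector $z\neq0$ and a non-zero $b\in E$. There is $j\geq1$ with
$$|f_j(b)|\geq\tfrac13\|b\|_\infty\quad\text{and}\quad|f_j(z)|\geq\tfrac13\|z\|_\infty.$$
Indeed, let $|b_p|=\|b\|_\infty$ and $|z_q|=\|z\|_\infty$. If neither of the functionals $x_p$, $x_q$ works, then $|z_p|<\frac13\|z\|_\infty$ and $|b_q|<\frac13\|b\|_\infty$, so $(x_p+x_q)/2$ does.

As \eqref{shorten} is homogeneous in the pair $(y,z)$, we may rescale $b$ and $z$ so that $f_j(b)=f_j(z)=s:=\varepsilon^{2j}$. Then $|b|,|z|\leq3\sqrt d\,s<0.01$. Choose $a\in E$ with $|a|=1$ and $f_j(a)=0$. Put $h=z-b$ and
$$D_i=N_i(a+b)+N_i(a-b)-N_i(a+h)-N_i(a-h).$$
We have $N_j(a\pm b)=s\sqrt{1+|a\pm b|^2}\geq1.4s$ and $N_j(a\pm h)=s|a\pm h|\leq1.02s$, so $D_j\geq s/2$. For $i>j$, the triangle inequality gives $D_i\geq-2N_i(z)\geq-72ds$. For $i<j$, we have $N_i(a+b)+N_i(a-b)\geq2N_i(a)$, while the parallelogram law gives
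$$N_i(a+h)+N_i(a-h)\leq2\sqrt{N_i(a)^2+N_i(h)^2}\leq2N_i(a)+\frac{N_i(h)^2}{N_i(a)}.$$
Hence $D_i\geq-72ds^2\varepsilon^{-2i}$ in this case. Altogether, $\varepsilon^iD_i\geq-72d\,\varepsilon^{3j+|i-j|}$ for all $i\neq j$, and so
$$\sum_{i=0}^M\varepsilon^iD_i\geq\varepsilon^{3j}\left(\frac12-\frac{144d\varepsilon}{1-\varepsilon}\right)\geq\frac{\varepsilon^{3M}}4.$$
The left-hand side is the sum of $\|y\|-\|y+z\|$ over the two vectors $y=\pm a-b\in E$. One of them therefore satisfies $\|y\|-\|y+z\|\geq\varepsilon^{3M}/8$. Since $\|z\|<0.02$ and $0.98<\|y+z\|<3$, inequality \eqref{shorten} holds with $\gamma=1+\varepsilon^{3M}/24\geq1+\varepsilon^{3d^2}$. Using these spaces as the summands in the proof of Theorem~\ref{thmproj} gives the stated value of $c_k$.
\end{proof}

A single summand, with $d=n$ and $k=n-2$, gives an $n$-dimensional space in which every projection of rank between $2$ and $n-1$ has norm greater than $1+(1000n)^{-3n^2}$. This extends the bound $1+\exp(-Cn^2\log n)$ of \cite{koboslp} from hyperplanes to all non-trivial subspaces. We have not tried to optimize the constants. They tend to $1$ as $k$ grows, so they do not settle the question from \cite{kobos} of whether $c_k$ can be taken independent of $k$.

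\end{document}
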